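\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
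\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\begin{document}
\title{Algebraization and valuative criteria for algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We give valuative criteria, both necessary and sufficient, for an algebraic stack to satisfy Grothendieck's finiteness and existence theorems. For schemes, the relevant condition is that every point over a discretely valued field has exactly one limit. A stack with an infinite affine stabilizer is never separated, and yet many such stacks satisfy both theorems. We identify what replaces uniqueness: the limits of a point form a space, and coherent cohomology is finite exactly when all these spaces are rationally acyclic. If closed points have reductive stabilizers, then the fundamental groups of the same spaces decide whether formal sheaves algebraize as well.

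Throughout, $X$ is an algebraic stack of finite type over $\C$ with affine diagonal, $S$ is a separated scheme of finite type over $\C$, and $f:X\to S$ is a morphism. We do not assume that $X$ is a quotient stack, or that it has a moduli space or a compactification.

\subsection{Finiteness of cohomology}

A \emph{punctured curve} in $X$ consists of a smooth curve $C$ with a map to $S$, a closed point $c\in C$, and an $S$-morphism $x:C^\circ=C\setminus\{c\}\to X$. Let $g_x:C^\circ\to X\times_S C^\circ$ be the graph of $x$, and let $\psi$ denote nearby cycles at $c$. We set
\[ \Lambda(x):=R\Gamma\big(X_c,\psi(g_{x*}\C)\big), \]
and regard this as the cohomology of the space of limits of $x$ at $c$. If $X$ is a scheme, then $\Lambda(x)$ is the space of functions on the finite set of extensions of $x$ to $C$.

\begin{theorem}\label{thm:finite}
The following are equivalent.
\begin{enumerate}
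\item The map $f$ is \emph{cohomologically proper}: $R^if_*F$ is coherent for all $i$ and all coherent $F$.
\item For every map $\Spec\C[[t]]\to S$ and every coherent sheaf $F$ on $X_{\C[[t]]}$, the map $R\Gamma(F)\to R\lim_n R\Gamma(F/t^nF)$ is an isomorphism.
\item The map $f$ \emph{satisfies proper base change}: for every $S$-scheme $T$ of finite type and every $N\in D^b_c(X_T)$, the formation of $f_*N$ commutes with all base changes $T'\to T$ of finite type.
\item For every punctured curve $x$ in $X$, the unit $\C\to\Lambda(x)$ is an isomorphism.
\end{enumerate}
\end{theorem}

For schemes, (4) is the usual valuative criterion. For algebraic spaces, and for stacks with finite diagonal, (1) is known to be equivalent to properness. Alper, Hall and Lim \cite[\S 2]{AHL} point out the lack of a comparable characterization when the stabilizers are infinite. The known sufficient conditions include properness \cite{Ols}, being a good moduli space \cite{Alp}, being a suitable projective-over-affine quotient, and admitting suitable covers by such stacks \cite{HLP,KP,AHL}. In the other direction, universal closedness is necessary \cite{HLP}. Kinjo \cite{Kin} proved (3) for good moduli spaces, and Theorem \ref{thm:finite} gives the exact range of validity of his base change theorem.

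\subsection{Algebraization of coherent sheaves}

Let $Y$ be a noetherian algebraic stack, and let $\wh Y$ be its completion along a closed subset $Z$. We say that \emph{comparison} holds if $R\Gamma(Y,F)\simeq R\Gamma(\wh Y,\wh F)$ for all coherent $F$. We say that $Y$ is \emph{complete along $Z$} if, in addition, $\Coh(Y)\simeq\Coh(\wh Y)$. Equivalently, completion is an equivalence on $D^-_{\mathrm{coh}}$; see \cite[\S 3]{AHL}.

Halpern-Leistner and Preygel \cite[Definition 1.1.3]{HLP} call $f$ \emph{formally proper} if $X\times_SY$ is complete along the preimage of $Z$ whenever $Y$ is an $S$-stack that is complete along $Z$. They allow derived $Y$, but show that completeness depends only on the underlying classical stack. They propose this as the notion of properness suited to Artin stacks.

By a \emph{test ring} we mean a ring $V\simeq k[[t]]$, with $k$ an algebraically closed field, together with a map $\Spec V\to S$. Its fraction field is denoted by $K$.

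\begin{theorem}\label{thm:exist}
The map $f$ is formally proper if and only if $X_V$ is complete along its special fibre for every test ring $V$.
\end{theorem}

The introduction of \cite{HLP} asks whether formal properness is \'etale local on the target, and whether it can be tested on complete local rings. Test rings are strictly henselian, so Theorem \ref{thm:exist} answers both questions positively in our setting.

\subsection{Reductive stabilizers}

Suppose that the closed points of $X$ have reductive stabilizers. By \cite[Theorems 1.1 and 1.2]{AHR1}, there is an affine \'etale surjection $W\to X$ with $W=[\Spec A/G]$ and $G$ reductive. Fix one. Let $V$ be a test ring, and let $x:\Spec K\to X$ be an $S$-morphism. After a finite extension of $V$, the point $x$ is \emph{split}: the scheme $W\times_X\Spec K$ is a finite set $E_x$ of $K$-points.

A non-empty subset $\sigma\subset E_x$ defines a $K$-point of the fibre power $W^\sigma$ of $W$ over $X$. Declare $\sigma$ to be a simplex if the resulting map $\Gamma(W^\sigma,\cO)\to K$ takes values in $V$. This defines a finite simplicial complex $\Delta_x$.

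\begin{theorem}\label{thm:red}
In this situation, let $x$ range over the split points over all test rings.
\begin{enumerate}
\item The map $f$ is cohomologically proper if and only if every $\Delta_x$ has the rational homology of a point.
\item The map $f$ is formally proper if and only if every $\Delta_x$ has the rational homology of a point and $\pi_1(\Delta_x)$ has no non-trivial finite quotient.
\end{enumerate}
\end{theorem}

Formal GAGA was known for proper stacks \cite{Ols}, for good moduli spaces \cite{GZB,AHR2}, and for the stacks built from these or from projective-over-affine quotients in \cite{HLP,AHL}. The complexes $\Delta_x$ describe what can happen in general, and every finite homotopy type occurs among them (Example \ref{ex:sigma}). The real projective plane yields a smooth stack with diagonalizable stabilizers that is cohomologically proper but not formally proper. The example of this behaviour in \cite{HLP} is $B\G_a$, where the cause is the exponential function. That example also shows that the reductivity hypothesis is needed: without it we have Theorems \ref{thm:finite} and \ref{thm:exist}, but no purely topological form of the latter.

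\subsection{Algebraization of maps}

Bhatt \cite[Theorem 1.1]{Bha} proved that if $R$ is $I$-adically complete, then $\Spec R$ is the colimit of the schemes $\Spec R/I^n$ among qcqs algebraic spaces. He also proved the analogue for proper spaces over a noetherian $R$. This was our starting point. Combining his Tannaka duality and the results of \cite{HLP} with the criteria above gives the following.

\begin{corollary}\label{cor:maps}
Assume that $f$ satisfies the criterion of Theorem \ref{thm:exist} or of Theorem \ref{thm:red} (2).
\begin{enumerate}
\item If $R$ is an $I$-adically complete noetherian ring over $S$, and $Y$ is a qcqs algebraic space, then $\Hom(X_R,Y)\simeq\lim_n\Hom(X_{R/I^n},Y)$.
\item If $f$ is flat, and $Y$ is an algebraic stack locally of finite type over $S$ with quasi-affine diagonal, then the mapping stack $\underline{\mathrm{Map}}_S(X,Y)$ is algebraic.
\end{enumerate}
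\end{corollary}

\subsection*{Sketch of proofs}

Coherent and constructible sheaves are linked through $D$-modules. Condition (1) of Theorem \ref{thm:finite} says that the renormalized direct image of Drinfeld and Gaitsgory \cite{DG} has a continuous right adjoint. Such an adjoint is given by a kernel. The only candidate for this kernel is built from holonomic modules, and it works precisely when (3) holds. The method of encoding adjunctions by kernels comes from \cite{Gai}; see also \cite[Appendix B]{AGK} and the prim objects of \cite{HM}.

To pass from curves to arbitrary bases, we exhaust the nerve of an atlas by relatively compact pieces. Base change follows if the fibres of these pieces become acyclic uniformly, a condition that resembles Brown's finiteness criterion for groups \cite{Bro}. If uniformity fails, then semialgebraic curve selection produces a punctured curve violating (4).

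For Theorems \ref{thm:exist} and \ref{thm:red}, we follow \cite{Hal,AHL} in taking the quasi-coherent direct image of a formal sheaf as the candidate for its algebraization. Finiteness of cohomology makes this construction commute with flat base change, so its fibres can be studied over test rings. With reductive stabilizers, the fibre at $x$ is the cohomology of $\Delta_x$ with local coefficients.

\subsection*{An outline of the paper}

We prove the equivalence of (1) and (3) in Theorem \ref{thm:finite} in \S\ref{sec:D}, and that of (3) and (4) in \S\ref{sec:val}. Condition (2) and Theorem \ref{thm:exist} are treated in \S\ref{sec:formal}, and Theorem \ref{thm:red} in \S\ref{sec:red}. Corollary \ref{cor:maps} and the examples appear in \S\ref{sec:ex}.

\subsection*{Notation}

Fix a smooth surjection $u:U\to X$ from an affine scheme, and let $u_n:U_n\to X$ be its \v{C}ech nerve. Every $U_n$ and every $u_n$ is affine. Base changes of $f$ are again called $f$. Quasi-coherent cohomology on $X$ has finite cohomological dimension \cite[Theorem 1.4.2]{DG}, so the same holds on any stack affine over $X$.

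A complex of sheaves of $\C$-vector spaces on $X$ is an object of the limit of the derived $\infty$-categories of sheaves on the spaces $U_n(\C)$. We write $D^b_c(X)$ for the bounded algebraically constructible ones. Functors on such complexes are derived. The complex $f_*N=\Tot\,(fu_n)_*u_n^*N$ is bounded below with constructible cohomology if $N\in D^b_c(X)$. A functor is \emph{continuous} if it preserves colimits. We write $\Kos(I)$ for the Koszul complex on a finite set of generators of an ideal $I$.

\section{Finiteness and base change}\label{sec:D}

In this section all schemes and stacks are of finite type over $\C$. We prove the following.

\begin{theorem}\label{thm:D}
The following are equivalent.
\begin{enumerate}[(a)]
\item The map $f$ is cohomologically proper.
\item For all $i$ and all coherent $F$, the stalks of $R^if_*F$ at closed points are finitely generated.
\item The map $f$ satisfies proper base change.
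\end{enumerate}
\end{theorem}

Each condition is local on $S$, and is unaffected by composing $f$ with a closed immersion. We therefore assume that $S$ is smooth and affine. We begin by restating (c).

\begin{lemma}\label{lem:restate}
Condition (c) holds if and only if the following does. For every open immersion of schemes $j:T^\circ\to T$, and every $N=v_*N'$, where $v:T'\to T^\circ\times X$ is a map from a scheme and $N'\in D^b_c(T')$, the complex $(1\times f)_*(j\times1)_!N$ vanishes outside $T^\circ\times S$.
\end{lemma}

\begin{proof}
The vanishing is a special case of base change over $T\times S$. Conversely, assume it, and let $N\in D^b_c(T^\circ\times X)$ be arbitrary. Then $N=\Tot\,(1\times u_n)_*(1\times u_n)^*N$. The vanishing holds for the partial totalizations, and these agree with $N$ in an increasing range of degrees. Since $(1\times f)_*(j\times 1)_!$ is left exact, it holds for $N$.

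Now let $T$ be an $S$-scheme, $t\in T(\C)$, and $N\in D^b_c(X_T)$. Take $T^\circ=T\setminus\{t\}$, and view $X_T$ as a closed substack of $T\times X$. We obtain $(f_*j_!j^*N)_t=0$, that is, $(f_*N)_t\simeq R\Gamma(X_t,N)$. Base change can be checked on stalks, so (c) follows.
\end{proof}

For a stack $Y$ with affine stabilizers, let $\cD(Y)$ be the unbounded DG category of all $D$-modules on $Y$. It satisfies smooth descent for $!$-pullback. We use the following results of Drinfeld and Gaitsgory \cite{DG}.

\begin{enumerate}[(D1)]
\item The category $\cD(Y)$ is compactly generated by the induced objects $\ind(F)$, with $F$ a bounded coherent complex, and $\cD(Y)\otimes\cD(Y')\simeq\cD(Y\times Y')$ (Theorem 8.1.1, Corollary 8.3.4).
\item Verdier duality makes $\cD(Y)$ self-dual, compatibly with products. Continuous functors $\cD(Y)\to\cD(Y')$ are thus the same as objects of $\cD(Y\times Y')$, called kernels (\S 8.4).
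\item For $g:Y\to Y'$, the continuous functor $g_\blacktriangle$ dual to $g^!$ agrees with the usual direct image $g_*$ on compact objects, and $g_\blacktriangle\ind(F)\simeq\ind(Rg_*F)$ (\S\S 7.5, 9.3).
\item The direct image of a bounded holonomic complex along a map from a scheme is coherent and safe, and hence compact (\S\S 9.2, 10).
\end{enumerate}

Two standard facts extend from schemes to stacks by smooth descent. First, the Riemann--Hilbert correspondence identifies constructible and regular holonomic complexes, compatibly with $g_*$ and with extension by zero. Second, for an open immersion $j$ and a bounded holonomic $N$, one has $\RHom(j_!N,M)\simeq\RHom(N,j^!M)$ for \emph{every} $D$-module $M$. In particular, $j_!N$ is compact if $N$ is so.

Put $\Phi=f_\blacktriangle:\cD(X)\to\cD(S)$. By (D3) and (D4), for $j$ and $N$ as in Lemma \ref{lem:restate} we have
\begin{equation}\label{eq:ren}
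(1\otimes\Phi)(j\times1)_!N\simeq(1\times f)_*(j\times1)_!N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Clearly (a) implies (b). Assume (b), and fix $s\in S(\C)$. Let $\ell$ be the localization functor from $\cD(S)$ to complexes of modules over the stalk $D_{S,s}$. Its right adjoint is continuous and fully faithful, and its image contains the delta module $\delta_s$. The object
\[ \ell\Phi(\ind F)\simeq(Rf_*F)_s\otimes_{\cO_{S,s}}D_{S,s} \]
is compact, since $(Rf_*F)_s$ is bounded with finite cohomology over a regular ring. By (D1), the functor $\ell\Phi$ preserves compact objects, so it has a continuous right adjoint $\Psi_s$. Then $1\otimes\Psi_s$ is right adjoint to $1\otimes\ell\Phi$. For $j$ and $N$ as in Lemma \ref{lem:restate}, and a closed point $t\notin T^\circ$, we get
\begin{align*}
\RHom\big((1\otimes\Phi)(j\times1)_!N,\ \delta_t\boxtimes\delta_s\big)
&\simeq\RHom\big((j\times1)_!N,\ \delta_t\boxtimes\Psi_s\ell\delta_s\big)\\
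&\simeq\RHom\big(N,\ j^!\delta_t\boxtimes\Psi_s\ell\delta_s\big)=0.
\end{align*}
By \eqref{eq:ren}, the left side is dual to the stalk of $(1\times f)_*(j\times1)_!N$ at $(t,s)$. This proves (c).

Now assume (c). Call a map $M\to(g^!\otimes1)L$ \emph{universal} if it induces an isomorphism of functors $\RHom(L,-)\simeq\RHom(M,(g^!\otimes1)(-))$. Let $\kappa\in\cD(X)\otimes\cD(X)$ be the kernel of the identity. By Lemma \ref{lem:kernel} below, there is an object $\Psi\in\cD(S)\otimes\cD(X)$ and a map $\eta:\kappa\to(f^!\otimes1)\Psi$ such that $(1\otimes\Phi)\eta$ is universal.

On kernels, $f^!\otimes1$ is precomposition with $\Phi$, and $1\otimes\Phi$ is postcomposition with $\Phi$. Thus $\Psi$ is a continuous functor $\cD(S)\to\cD(X)$, and $\eta$ is a transformation $\mathrm{id}\to\Psi\Phi$. Applying the universality of $\Phi\eta$ to the identity of $\Phi$ gives $\epsilon:\Phi\Psi\to\mathrm{id}$ with $\epsilon\Phi\circ\Phi\eta=\mathrm{id}_\Phi$.

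Let $M\in\cD(X)$ be compact, and write $\Phi M$ as a filtered colimit of compact objects $M_\alpha$. The map $\eta_M:M\to\colim\Psi M_\alpha$ factors through some $\Psi M_\alpha$. By naturality of $\epsilon$, the composite
\[ \Phi M\to\Phi\Psi M_\alpha\xrightarrow{\ \epsilon\ }M_\alpha\to\Phi M \]
is the identity. Hence $\Phi M$ is compact. Taking $M=\ind(F)$ shows that each $R^if_*F\otimes_{\cO_S}D_S$ is a coherent $D_S$-module. As $D_S$ is noetherian and faithfully flat over $\cO_S$, the submodules of $R^if_*F$ satisfy the ascending chain condition. This proves (a).
\end{proof}

It remains to construct the kernel.

\begin{lemma}\label{lem:kernel}
If (c) holds, then there is a universal map $\eta:\kappa\to(f^!\otimes1)\Psi$ whose image under $1\otimes\Phi$ is universal.
\end{lemma}

\begin{proof}
Let $f_n=fu_n$ and $\kappa_n=(u_n^!\otimes1)\kappa$. The object $\kappa_n$ is the kernel of $u_{n\blacktriangle}$. It is therefore the direct image of the dualizing complex of $U_n$ along the graph $U_n\to U_n\times X$, and so has the form considered in Lemma \ref{lem:restate}. Factor $f_n$ as an open immersion $j:U_n\to T$ followed by a projective map $p:T\to S$.

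The isomorphism $\kappa_n\to(j^!\otimes1)(j\times1)_!\kappa_n$ is universal. By \eqref{eq:ren} and (c), the object $(1\otimes\Phi)(j\times1)_!\kappa_n$ is the extension by zero of its restriction to $U_n\times S$. So this map stays universal after applying $1\otimes\Phi$. For $p$, we have an adjunction $(p_*,p^!)$ between continuous functors. It acts on the first tensor factor, so its unit is universal both before and after applying $1\otimes\Phi$. By composing, we obtain universal maps $\kappa_n\to(f_n^!\otimes1)\Psi_n$ that stay universal under $1\otimes\Phi$.

The universal property makes $\Psi_\bullet$ a simplicial object. Let $\Psi$ be its colimit. By descent,
\[ \RHom(\Psi,L)\simeq\Tot\RHom\big(\kappa_n,(f_n^!\otimes1)L\big)\simeq\RHom\big(\kappa,(f^!\otimes1)L\big) \]
for all $L$, which defines $\eta$. The functor $1\otimes\Phi$ commutes with colimits and with $u_n^!\otimes1$. The same computation therefore shows that $(1\otimes\Phi)\eta$ is universal.
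\end{proof}

\section{The valuative criterion}\label{sec:val}

We next compare conditions (3) and (4) of Theorem \ref{thm:finite}. Both are local on $S$, so we take $S$ affine. The comparison passes through a third condition, which uses the following complexes.

\begin{construction}
Let $\rho:U_1(\C)\to\R_{\geq0}$ be the squared norm for a closed embedding of $U_1$ in an affine space. On $U_n(\C)$, set $\rho_n=\max\rho\circ p_{ij}$, where $p_{ij}:U_n\to U_1$ are the projections for $0\leq i,j\leq n$. These projections together form a closed immersion, so $\rho_n$ is a proper continuous semialgebraic function. For $r\geq0$, the sets
\[ \Omega_n(r)=\{\rho_n<r\}\quad\text{and}\quad\overline\Omega_n(r)=\{\rho_n\leq r\} \]
form simplicial subspaces of $U_\bullet(\C)$. The first are open, and the second are compact.

As $u_n$ is smooth, $u_n^*$ has a left adjoint $u_{n\sharp}$. It equals $u_{n!}$ shifted by twice the relative dimension, and it commutes with base change. Define
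\[ \cH(r)=\cofib\Big(\colim_{[n]}\,u_{n\sharp}\C_{\Omega_n(r)}\to\C_X\Big). \]
This complex lies in homological degrees $\geq0$, and we write $\cH_m(r)$ for its homology sheaves. We have $\cH(0)=\C_X$, there are maps $\cH(r)\to\cH(s)$ for $r\leq s$, and
\begin{equation}\label{eq:rips}
\RHom(\cH(r),N)\simeq\fib\big(R\Gamma(X,N)\to R\Gamma(\Omega_\bullet(r),N)\big).
\end{equation}
The same formula holds after base change. The stalk of $\cH_m(r)$ at $x\in X(\C)$ is the reduced homology, in degree $m-1$, of the simplicial space $\Omega_\bullet(r)\times_Xx$. This space is a Vietoris--Rips complex of the variety $U\times_Xx$.
\end{construction}

\begin{theorem}\label{thm:val}
The following are equivalent.
\begin{enumerate}[(a)]
\item The map $f$ satisfies proper base change.
\item One has $\C\simeq\Lambda(x)$ for every punctured curve $x$.
\item For every compact $\Sigma\subset S(\C)$ and all $m,r\geq0$, there is an $s\geq r$ such that $\cH_m(r)\to\cH_m(s)$ vanishes at all points of $X(\C)$ over $\Sigma$.
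\end{enumerate}
\end{theorem}

\begin{proof}[Proof that (a) implies (b)]
By Lemma \ref{lem:psi} below, $\Lambda(x)\simeq\psi(f_*g_{x*}\C)=\psi(\C_{C^\circ})=\C$.
\end{proof}

\begin{proof}[Proof that (c) implies (a)]
Let $T$ be an $S$-scheme of finite type, and let $t\in T(\C)$. As in Lemma \ref{lem:restate}, it suffices to show that $(f_*N)_t=0$ whenever $N\in D^b_c(X_T)$ vanishes on $X_t$. We may assume that $N$ lies in cohomological degrees $\geq0$. Let $B$ be a relatively compact open neighbourhood of $t$, and let $\alpha\in H^i(X_B,N)$.

By (c), there are $0=r_0\leq\dots\leq r_{i+1}=r$ such that each $\cH(r_k)\to\cH(r_{k+1})$ is zero over $X_B$ on homology in degrees $\leq i$. A composite of $i+1$ maps, each zero on homology, between complexes concentrated in degrees $[0,i]$ is zero. Hence the map $\C=\cH(0)\to\tau_{\leq i}\cH(r)$ is zero over $X_B$, where the truncation is homological.

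The maps $\overline\Omega_n(r)\times_{S(\C)}T(\C)\to T(\C)$ are proper, and $N$ vanishes on their fibres over $t$. Only finitely many $n$ contribute to $H^i$. Topological proper base change therefore shows that, after shrinking $B$, the class $\alpha$ vanishes on $\Omega_\bullet(r)\times_{S(\C)}B$. By \eqref{eq:rips}, the map $\alpha:\cH(0)\to N[i]$ then factors through $\cH(r)$. It consequently factors through $\tau_{\leq i}\cH(r)$, and is zero.
\end{proof}

\begin{proof}[Proof that (b) implies (c)]
Suppose that (c) fails for $\Sigma$, $m$ and $r$. By enlarging $\Sigma$, we may assume it is semialgebraic.

We first find a punctured curve. The open sets $\{(y,s):\rho_n(y)<s\}$ define a complex on $X\times[r,\infty)$ that restricts to $\cH(s)$ on $X\times\{s\}$, and that receives a map from the pullback of $\cH(r)$. The homology sheaves of both complexes are semialgebraically constructible on $U(\C)\times[r,\infty)$. Indeed, this property is stable under cones and $!$-direct images \cite[Chapter 2]{Sch}, and each degree involves finitely many $n$. So the set
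\[ \{(y,s)\in U(\C)\times[r,\infty):\ fu(y)\in\Sigma,\ \ \cH_m(r)_y\to\cH_m(s)_y\text{ is non-zero}\} \]
is semialgebraic. By assumption it surjects onto $[r,\infty)$. Semialgebraic choice \cite{BCR} gives a semialgebraic arc $y(\varepsilon)$, defined for small $\varepsilon>0$, such that $(y(\varepsilon),1/\varepsilon)$ lies in this set.

For small $\varepsilon$, the coordinates of $y(\varepsilon)$ are analytic, and algebraic over $\C(\varepsilon)$. Together with $\varepsilon$, they generate the function field of a complex curve. We obtain a pointed smooth curve $(C,c)$, a map $C^\circ\to U$, and an injective semialgebraic arc $\gamma$ in $C^\circ(\C)$ that tends to $c$ and maps to $y(\varepsilon)$. The map $C^\circ\to S$ is bounded along $\gamma$, so it extends over $c$. Let $x:C^\circ\to X$ be the resulting punctured curve.

For fixed $s$, the sheaf $(x\gamma)^*\cH_m(s)$ is constant near $\varepsilon=0$, with a finite-dimensional value $A(s)$. For $s\geq r$, the map $A(r)\to A(s)$ is non-zero: at a small $\varepsilon$, it stays non-zero even after passing to the level $1/\varepsilon>s$. Since $A(r)$ is finite-dimensional, we get $\colim_sA(s)\neq0$. To contradict (b), it now suffices to prove
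\begin{equation}\label{eq:dual}
H^m\big(\fib(\C\to\Lambda(x))\big)\simeq\lim_sA(s)^\vee.
\end{equation}

Let $Y_n=U_n\times_XC^\circ$, and let $g_n:Y_n\to U_n\times_SC$ be the natural map. Let $E_n(s,\delta)\subset Y_n(\C)$ be the set of points lying over both $\Omega_n(s)$ and $\gamma((0,\delta))$; we allow $s=\infty$. On $(U_n)_c$, the complex $\psi(g_{x*}\C)$ is the restriction of the direct image of $\C$ from the pullback of $Y_n$ to the universal cover of a punctured disc.

We claim that this pullback may be replaced by $E_n(\infty,\delta)$, by restricting to a lift of $\gamma$. To see this, factor $g_n$ as an open immersion $Y_n\subset\overline Y_n$ followed by a proper map. Both constructions commute with proper direct images, so we may compare their stalks on $\overline Y_n$. By the stratified Milnor fibration theorem \cite{Le}, both stalks are the cohomology of the intersection of $Y_n$ with a Milnor fibre of $\overline Y_n\to C$. This proves the claim.

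The cohomology of a compact set is the colimit of that of its open neighbourhoods. Hence
\[ R\Gamma\big(\overline\Omega_\bullet(s)_c,\psi(g_{x*}\C)\big)\simeq\colim_{s'>s}\ \colim_{\delta\to0}R\Gamma(E_\bullet(s',\delta),\C). \]
Formula \eqref{eq:rips}, pulled back to $(0,\delta)$, shows that $\fib(\C\to R\Gamma(E_\bullet(s',\delta),\C))$ has $H^m$ equal to $A(s')^\vee$ for small $\delta$. So, as $s\to\infty$, the spaces $H^m(\fib(\C\to R\Gamma(\overline\Omega_\bullet(s)_c,\psi g_{x*}\C)))$ form a pro-system isomorphic to $\{A(s)^\vee\}$. The same argument applies in every degree, so all these pro-systems are Mittag-Leffler. Since $\Lambda(x)$ is the derived limit over $s$ of the left side above, \eqref{eq:dual} follows.
\end{proof}

We still owe the compatibility with nearby cycles, which is needed again in \S\ref{sec:red}.

\begin{lemma}\label{lem:psi}
Assume that $f$ satisfies proper base change. Let $T$ be an $S$-scheme of finite type with a map to a pointed smooth curve $(C,c)$, and let $T^\circ$ be the preimage of $C^\circ$. Then $\psi f_*N\simeq f_*\psi N$ for every $N\in D^b_c(X_{T^\circ})$.
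\end{lemma}

\begin{proof}
After shrinking $C$, choose for each $\lambda\in\C^\times$ a rank one local system $L_\lambda$ on $C^\circ$ with monodromy $\lambda$ at $c$. Let $i$ and $j$ be the inclusions of the fibre over $c$ and of its complement, and let $\mu$ be the monodromy of $\psi$. Then $i^*j_*(N\otimes L_\lambda)$ is the fibre of $\lambda\mu-1$ on $\psi N$, and similarly for $f_*N$. Base change for $j_*(N\otimes L_\lambda)$ thus shows that $\lambda\mu-1$ is invertible on the cone of $\psi f_*N\to f_*\psi N$, for every $\lambda$. The stalks of the cohomology sheaves of this cone are finite-dimensional, and $\mu$ is an automorphism of them without eigenvalues. They therefore vanish.
\end{proof}

\section{Algebraization of coherent sheaves}\label{sec:formal}

Here we finish the proof of Theorem \ref{thm:finite} and prove Theorem \ref{thm:exist}. Fix a smooth affine surjection $W\to X$, with $W=[\Spec A/G]$ and $G$ reductive. The choice $W=U$ suffices for this section, while \S\ref{sec:red} uses an \'etale cover.

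\begin{construction}
Let $R$ be an $I$-adically complete noetherian ring over $S$. Let $W_\bullet$ be the \v{C}ech nerve of $W_R\to X_R$. Each $W_n$ is the quotient of an affine scheme by $G$, and $B_n=\Gamma(W_n,\cO)$ is a finitely generated $R$-algebra whose formation commutes with base change. Let $\wh B_n$ be its $I$-adic completion, and set
\[ \wh W_n=W_n\times_{\Spec B_n}\Spec\wh B_n,\qquad w_n:\wh W_n\to X_R. \]
Then $\wh W_n$ is a noetherian algebraic stack, $\Gamma(\wh W_n,-)$ is exact, and $w_n$ is flat and affine. Every closed point of $\wh W_n$ lies over $\Spec R/I$. By the local criterion for flatness, the face maps of $\wh W_\bullet$ are therefore flat. So are the degeneracies, if $W\to X$ is \'etale. For the same reason, $\wh W_{n,R'}\to\wh W_n$ is flat if $R\to R'$ is a flat map to an $IR'$-adically complete noetherian ring.

Coherent sheaves on $\wh W_n$ are the same as coherent sheaves on its $I$-adic completion \cite[Theorem 1.6]{AHR2}. By descent, a coherent sheaf $\fF$ on the $I$-adic completion of $X_R$ is thus a compatible family of coherent sheaves $F_n$ on $\wh W_n$. We call $\fF$ a \emph{formal sheaf} on $X_R$.

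Let $\cK(\fF)$ be the alternating part of the \v{C}ech complex
\[ w_{0*}F_0\to w_{1*}F_1\to w_{2*}F_2\to\cdots. \]
Its $n$-th term is the subsheaf on which permutations of the $n+1$ factors act by the sign. Let $\wh\Gamma(\fF)$ be the complex of global sections of $\cK(\fF)$. Projection to degree $0$ and adjunction give a map $w_0^*\cK(\fF)\to F_0$, and we write $Q(\fF)$ for its cone. All three complexes depend termwise exactly on $\fF$.
\end{construction}

In characteristic $0$, antisymmetrization makes the alternating complex a direct summand of the augmented \v{C}ech complex. It therefore computes quasi-coherent cohomology. Passing to the limit gives $\wh\Gamma(\fF)\simeq R\lim R\Gamma(X_R,\fF/I^n\fF)$. So $\wh\Gamma(\fF)$ is derived $I$-complete, and its amplitude is bounded independently of $\fF$.

Write $u_*\cO_U$ as the filtered colimit of its coherent subsheaves $P_\alpha$, and use the same notation for their pullbacks. The projection formula for affine maps gives an equality of complexes
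\begin{equation}\label{eq:sections}
\Gamma(U_R,\cK(\fF))=\colim_\alpha\wh\Gamma(\fF\otimes P_\alpha),
\end{equation}
with underived tensor products. In particular, $\cK(\fF)$ and $Q(\fF)$ are cohomologically bounded.

We need two standard lemmas.

\begin{lemma}\label{lem:nak}
Let $M$ be a derived $I$-complete complex of $R$-modules. If $M\otimes\Kos(I)$ has finitely generated (respectively, zero) cohomology modules, then so does $M$.
\end{lemma}

\begin{proof}
By removing the generators of $I$ one at a time, we reduce to $I=(a)$. The module $H^i(M)$ is derived $a$-complete, and $H^i(M)/a$ embeds in $H^i(M\otimes\Kos(a))$. Lifting generators gives a map $R^r\to H^i(M)$ whose cokernel is derived $a$-complete and $a$-divisible, and hence zero.
\end{proof}

\begin{lemma}\label{lem:bc}
If $f$ is cohomologically proper, then so is $X_R\to\Spec R$ for every noetherian ring $R$ over $S$.
\end{lemma}

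\begin{proof}
For $R$ of finite type, this follows from Theorem \ref{thm:D}. In general, a coherent sheaf on $X_R$ is the pullback of a coherent sheaf $F$ on $X_{R_1}$, for some $R_1\subset R$ of finite type. The sheaves $\Tor_q^{R_1}(F,R)$ are coherent on $X_R$, and the spectral sequence
\[ H^p\big(X_R,\Tor^{R_1}_q(F,R)\big)\Rightarrow H^{p-q}\big(R\Gamma(X_{R_1},F)\otimes^L_{R_1}R\big) \]
has finitely generated abutment. The terms with $q=0$ receive no differentials, and their outgoing differentials raise $p$. We conclude by descending induction on $p$, for all coherent sheaves at once.
\end{proof}

\begin{lemma}\label{lem:K}
Assume that $f$ is cohomologically proper.
\begin{enumerate}
\item The cohomology of $\wh\Gamma(\fF)$ is finitely generated over $R$, and comparison holds for $X_R$.
\item The formation of $\cK(\fF)$ and $Q(\fF)$ commutes, up to quasi-isomorphism, with flat maps $R\to R'$ to $IR'$-adically complete noetherian rings.
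\item The formal sheaf $\fF$ is the completion of a coherent sheaf if and only if $Q(\fF)\simeq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cohomology sheaves of $\fF\otimes\Kos(I)$ are killed by $I$. They are thus coherent sheaves on $X_R$, and $\wh\Gamma$ agrees with $R\Gamma$ on them. Lemmas \ref{lem:nak} and \ref{lem:bc} give the finiteness in (1). Now consider the maps
\[ R\Gamma(X_R,F)\to\wh\Gamma(\wh F)\quad\text{and}\quad\wh\Gamma(\fF)\otimes_RR'\to\wh\Gamma(\fF_{R'}), \]
with $F$ coherent. Their sources have finitely generated cohomology, so both are maps of derived complete complexes. Both become isomorphisms after tensoring with $\Kos(I)$, and hence are isomorphisms. The first gives comparison. The second, applied to the sheaves $\fF\otimes P_\alpha$, gives (2) by \eqref{eq:sections}.

For (3), comparison and \eqref{eq:sections} show that $F\to\cK(\wh F)$ is a quasi-isomorphism, so $Q(\wh F)\simeq0$. For the converse, note that every non-empty closed substack of $X_R$ meets $X_{R/I}$, by comparison for its structure sheaf. The map $w_0$ is flat and its image contains $X_{R/I}$, so it is faithfully flat. If $Q(\fF)\simeq0$, it follows that $F=H^0(\cK(\fF))$ is coherent and that $w_0^*F\simeq F_0$. This isomorphism respects the descent data, because $F$ is the equalizer of $w_{0*}F_0\rightrightarrows w_{1*}F_1$. Hence $\wh F\simeq\fF$.
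\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Conditions (1), (3) and (4) are equivalent by Theorems \ref{thm:D} and \ref{thm:val}. They imply (2) by Lemma \ref{lem:K}.

Assume (2). Let $H$ be a cohomology group of a coherent sheaf on a closed fibre of $f$. Applying (2) to a constant arc gives $H\otimes\C[[t]]\simeq H[[t]]$, so $H$ is finite-dimensional. Next, let $C$ be a smooth curve over $S$, let $c\in C(\C)$, and put $V=\wh\cO_{C,c}$. For $F$ coherent on $X_C$, the complex $R\Gamma(X_V,F)$ is derived complete by (2). By Lemma \ref{lem:nak} and the case of closed fibres, its cohomology is finitely generated. By faithful flatness, so is each stalk $(R^if_*F)_c$. Theorem \ref{thm:D} now shows that $X_C\to C$ satisfies proper base change. As $C$ is arbitrary, Lemma \ref{lem:psi} gives (4).
\end{proof}

The next result carries out the reduction to test rings. These are always given the $t$-adic topology.

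\begin{proposition}\label{prop:points}
Let $f$ be cohomologically proper. Assume that $Lz^*Q(\fG)\simeq0$ for every test ring $V$, every formal sheaf $\fG$ on $X_V$, and every $V$-morphism $z:\Spec K\to\wh W_{0,V}$. Then $X_R$ is complete along $X_{R/I}$ for every $I$-adically complete noetherian ring $R$ over $S$.
\end{proposition}

\begin{proof}
Comparison holds by Lemma \ref{lem:K}. Applied to sheaves of homomorphisms, it shows that completion is fully faithful. It remains to show that $Q(\fF)\simeq0$ for each formal sheaf $\fF$. On a noetherian scheme, the set of points where a bounded complex has non-zero derived fibre is empty only for the zero complex, and is unchanged by direct image along a closed immersion \cite{Fox}. We thus fix a point $z$ of $\wh W_0$, and show that $Lz^*Q(\fF)\simeq0$.

We use the following observation. Suppose that an ideal $J\subset R$ vanishes at $z$. Then $Lz^*Q(\fF)$ is a direct summand of $Lz^*(Q(\fF)\otimes\Kos(J))$. The complex $Q(\fF)\otimes\Kos(J)$ is a finite extension of shifts of complexes $Q(\fG)$, where $\fG$ runs over the cohomology sheaves of $\fF\otimes\Kos(J)$. So it suffices to treat formal sheaves killed by $J$. If $I$ vanishes at $z$, we take $J=I$ and conclude by Lemma \ref{lem:K} (3).

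Otherwise, recall that $I$ lies in every maximal ideal of $\wh B_0$. The image of $z$ in $\Spec\wh B_0$ therefore specializes to a different point, at which $I$ vanishes. Realize this specialization by a discrete valuation ring, and enlarge that ring. We obtain a test ring $V$ and a map $\wh B_0\to V$, with $0\neq IV\neq V$, such that $z$ is represented by a $K$-point over this map.

Let $\mathfrak m\subset R$ be the preimage of $(t)$. By \cite[Theorem 1.1]{AFH}, the local map $R_{\mathfrak m}\to V$ factors as a flat local map to a complete noetherian local ring $R'$, followed by a surjection $R'\to V$. The map $B_0\otimes_RR'\to V$ extends to the $I$-adic completion, so $z$ lifts to $\wh W_{0,R'}$. By Lemma \ref{lem:K} (2), we may replace $R$ by $R'$. Then $V=R/J$ for an ideal $J$, and $z$ is a $K$-point of the closed substack $\wh W_{0,V}$. A formal sheaf killed by $J$ is a formal sheaf on $X_V$, so the observation and the hypothesis finish the proof.
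\end{proof}

Finally, we pass from complete rings to complete stacks.

\begin{proposition}\label{prop:stacks}
If $X_R$ is complete along $X_{R/I}$ for every $I$-adically complete noetherian ring $R$ over $S$, then $f$ is formally proper.
\end{proposition}

\begin{proof}
The map $f$ is cohomologically proper by Theorem \ref{thm:finite}. Let $Y$ be a noetherian $S$-stack that is complete along $Z$. Choose a smooth semi-simplicial hypercover of $Y$ by affine schemes, and let $R_n$ be the completions of their rings along $Z$. The maps $y_n:\Spec R_n\to Y$ and the face maps are flat. As in the proof of Lemma \ref{lem:K}, the map $y_0$ is surjective. Completeness of $Y$ says that $D^-_{\mathrm{coh}}(Y)\simeq\Tot D^-_{\mathrm{coh}}(R_n)$. Testing against coherent sheaves, we deduce that
\begin{equation}\label{eq:Y}
L\simeq\Tot Ry_{n*}y_n^*L\quad\text{for all }L\in D^b_{\mathrm{coh}}(Y).
\end{equation}

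By hypothesis, a coherent sheaf $\fF$ on the completion of $X_Y$ is a compatible family of coherent sheaves $F_n$ on the stacks $X_{R_n}$. Let $z_n:X_{R_n}\to X_Y$ be the base change of $y_n$, and put $M=\Tot Rz_{n*}F_n$. This totalization is uniformly bounded below, so it is quasi-coherent and commutes with flat pullback and filtered colimits.

By Lemma \ref{lem:bc} and flat base change, the complexes $R\Gamma(X_{R_n},F_n\otimes P_\alpha)$ form an object of $\Tot D^b_{\mathrm{coh}}(R_n)$. They therefore come from some $L_\alpha\in D^b_{\mathrm{coh}}(Y)$. By \eqref{eq:Y}, the direct image of $M|_{U_Y}$ along the affine map $U_Y\to Y$ is
\[ \Tot Ry_{n*}\Gamma(U_{R_n},F_n)\simeq\colim_\alpha L_\alpha. \]
Its pullback to $R_0$ is $\colim_\alpha R\Gamma(X_{R_0},F_0\otimes P_\alpha)=\Gamma(U_{R_0},F_0)$. In other words, the natural map $z_0^*M\to F_0$ is an isomorphism. As $z_0$ is faithfully flat, $M$ is a coherent sheaf, and its completion is $\fF$.

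If $\fF=\wh F$, then $F\to M$ is an isomorphism, since it is so after applying $z_0^*$. Taking global sections, and using comparison over each $R_n$, gives comparison for $X_Y$. This also gives full faithfulness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
The condition is necessary because a test ring is complete. If it holds, then $f$ is cohomologically proper by Theorem \ref{thm:finite}. By Lemma \ref{lem:K} (3), we have $Q(\fG)\simeq0$ for every formal sheaf $\fG$ over a test ring. Now apply Propositions \ref{prop:points} and \ref{prop:stacks}.
\end{proof}

\section{Reductive stabilizers}\label{sec:red}

This section proves Theorem \ref{thm:red}. We keep the notation of \S\ref{sec:formal}, with $W\to X$ now \'etale. We first check that $\Delta_x$ models the space of limits.

\begin{lemma}\label{lem:model}
Let $x$ be a punctured curve such that $W\times_XC^\circ=E_x\times C^\circ$, and form $\Delta_x$ over $V=\wh\cO_{C,c}$. Then $\Lambda(x)\simeq R\Gamma(\Delta_x,\C)$.
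\end{lemma}

\begin{proof}
In this proof, $W_n$ denotes the \v{C}ech nerve of $W\to X$ itself. Each $e\in E_x^{n+1}$ is a punctured curve in $W_n$. By \'etale descent, $\Lambda(x)\simeq\Tot\bigoplus_e\Lambda(e)$.

The map $W_n\to S$ factors through the good moduli space $\pi:W_n\to M_n=\Spec\Gamma(W_n,\cO)$, and $\pi$ is cohomologically proper \cite{Alp}. Theorem \ref{thm:D} and Lemma \ref{lem:psi}, applied to $\pi$ with $T=M_n\times_SC$, give $\Lambda(e)\simeq\Lambda(\pi e)$. Since $M_n$ is an affine scheme, this is $\C$, via the unit, if $\pi e$ extends over $c$, and it is zero otherwise. The first case occurs exactly when the entries of $e$ span a simplex. So the totalization is the ordered cochain complex of $\Delta_x$.
\end{proof}

The same complex controls the fibres of $\cK(\fG)$.

\begin{lemma}\label{lem:fibre}
Let $x$ be a split point over a test ring $V$, and take $R=V$. Then $\wh W_n\times_{X_V}\Spec K$ is a disjoint union of $K$-points $\hat e$, indexed by those $e\in E_x^{n+1}$ whose entries span a simplex of $\Delta_x$.
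\end{lemma}

\begin{proof}
The fibre is the disjoint union, over all $e\in E_x^{n+1}$, of $\Spec(K\otimes_{B_n}\wh B_n)$, where $B_n\to K$ is evaluation at $e$. The image $B'$ of this map is a $V$-subalgebra of $K$. It is $V$ if $e$ spans a simplex, and $K$ otherwise. The ring $B'\otimes_{B_n}\wh B_n$ is the $t$-adic completion of $B'$, which is $V$ or $0$ respectively.
\end{proof}

Let $\fG=(G_n)$ be a formal sheaf on $X_V$. All structure maps of $\wh W_\bullet$ are flat, so for each $q\geq0$ the finite-dimensional $K$-vector spaces $H_q(L\hat e^*G_n)$ form a local system $\cL_q(\fG)$ on $\Delta_x$. If $\fG=\wh F$, then this local system is constant, with value $H_q(Lx^*F)$.

\begin{proof}[Proof of Theorem \ref{thm:red} (1)]
Any punctured curve satisfies the hypothesis of Lemma \ref{lem:model} after passing to a finite cover of $C$ and shrinking. These operations do not change $\Lambda(x)$. So if all $\Delta_x$ are rationally acyclic, then $f$ is cohomologically proper by Theorem \ref{thm:finite}.

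Conversely, let $f$ be cohomologically proper. By comparison, for every coherent sheaf $P$ on $X_V$, the alternating part of $\Gamma(\wh W_\bullet,w_\bullet^*P)$ computes $R\Gamma(X_V,P)$. By passing to filtered colimits, the same holds for $P=x_*\cO_{\Spec K}$. In this case $R\Gamma(X_V,P)=K$, while the alternating complex is the cochain complex of $\Delta_x$ with coefficients in $K$, by Lemma \ref{lem:fibre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red} (2)]
Assume the conditions on the complexes $\Delta_x$. By (1), the map $f$ is cohomologically proper, so it is enough to verify the hypothesis of Proposition \ref{prop:points} and then apply Proposition \ref{prop:stacks}. Let $V$, $\fG$ and $z$ be as in that hypothesis, and put $x=w_0z$. By Lemma \ref{lem:K} (2), we may assume that $x$ is split. Then $z$ is a vertex of $\Delta_x$.

The complex $\cK(\fG)$ has finitely many non-zero terms. Indeed, once $n+1$ exceeds the degrees of the fibres of $W\to X$, the stack $\wh W_n$ is covered by the open and closed loci where two coordinates agree. A transposition acts trivially on each such locus, so alternating sections vanish there. By Lemma \ref{lem:fibre} and the flatness of $w_n$, filtering $\cK(\fG)$ by degree gives a convergent spectral sequence
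\[ E_2^{p,-q}=H^p\big(\Delta_x,\cL_q(\fG)\big)\Rightarrow H^{p-q}\big(Lx^*\cK(\fG)\big). \]
Finitely generated linear groups are residually finite, by Malcev's theorem. The assumption on $\pi_1(\Delta_x)$ therefore makes each $\cL_q(\fG)$ constant. By acyclicity, $E_2^{p,-q}=0$ for $p>0$, and evaluation at $z$ identifies $E_2^{0,-q}$ with $H_q(Lz^*G_0)$. Thus $Lx^*\cK(\fG)\to Lz^*G_0$ is an isomorphism, and $Lz^*Q(\fG)\simeq0$.

Conversely, let $f$ be formally proper. By Theorem \ref{thm:finite} and (1), each $\Delta_x$ is rationally acyclic. We show that every local system $L$ of finite-dimensional $\Q$-vector spaces on $\Delta_x$ is constant. Applying this to the regular representation of a finite quotient of $\pi_1(\Delta_x)$ will finish the proof.

Let $P$ be the integral closure of $\cO_{X_V}$ in $x_*\cO_{\Spec K}$. Its formation commutes with smooth base change. It is coherent because $V$ is a Nagata ring and $x:\Spec K\to X_V$ is of finite type with reduced source \cite[Tags 03GG, 03GR]{Stacks}. Its pullback to $W_n$ is the product of the integral closures $P_e$ of $\cO_{W_n}$ in $e_*\cO_{\Spec K}$, over $e\in E_x^{n+1}$. Along a structure map $W_m\to W_n$, the sheaf $P_e$ pulls back to the product of the $P_{e'}$ with $e'$ lying over $e$. If $e$ does not span a simplex, then $B_n$ acts on $P_e$ through its quotient $K$, so $P_e$ vanishes on $\wh W_n$. Consequently, the sheaves
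\[ G_n=\bigoplus_{e\text{ spanning a simplex}}P_e|_{\wh W_n}\otimes_\Q L(e) \]
define a formal sheaf $\fG$ on $X_V$.

The idempotent defining $P_e$ is locally constant on $W_n\times_X\underline{\Spec}P$. Let $P_K$ denote the restriction of $P$ to $X_K$, and let $X'=\underline{\Spec}P_K$. The point $x$ lifts to a $K$-point $x'$ of $X'$, and $e$ lifts to a point $e'$ above $x'$. Evaluation at $e'$ kills every factor $P_{e_1}$ with $e_1\neq e$. Regard $\fG$ as a module over the completion of the algebra $P$. Then the fibre of $G_n$ at $\hat e$, tensored over $x^*P$ with the quotient $x^*P\to K$ given by $x'$, is $L(e)\otimes_\Q K$. So $L\otimes_\Q K$ is a quotient of the local system $\cL_0(\fG)$. As $\fG$ is algebraizable, $\cL_0(\fG)$ is constant, and hence so is $L$.
\end{proof}

\section{Examples and applications}\label{sec:ex}

We first deduce the statement about maps, and then compute the criteria in some cases.

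\begin{proof}[Proof of Corollary \ref{cor:maps}]
The map $f$ is formally proper, so (2) is \cite[Theorem 5.1.1]{HLP}. For (1), pass to dualizable objects in the equivalence on $D^-_{\mathrm{coh}}$. This gives $D_{\mathrm{perf}}(X_R)\simeq\lim D_{\mathrm{perf}}(X_{R/I^n})$. By \cite[Theorem 1.5]{Bha}, maps from an algebraic space $T$ to $Y$ are the same as exact symmetric monoidal functors $D_{\mathrm{perf}}(Y)\to D_{\mathrm{perf}}(T)$. This extends to stacks $T$ by smooth descent, and (1) follows.
\end{proof}

\begin{example}
Let $S$ be a point, and suppose that $X(\C)$ has finitely many isomorphism classes. After passing to a finite cover and shrinking, every punctured curve $x$ is constant, say with value $y$. Then $\Lambda(x)=R\Gamma(X,y_*\C)=\C$, so $X$ is cohomologically proper. In the same way, every point over a test ring becomes constant after a finite extension. If the closed points have reductive stabilizers, then every $\Delta_x$ is a simplex, so $X$ is formally proper. The stack $B\G_a$ shows that this last hypothesis cannot be dropped: the formal characters $\exp(ta)$ of $\G_a$ do not algebraize over $\C[[t]]$ \cite{HLP}.
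\end{example}

\begin{example}
Let $X=[Y/T]$, where a torus $T$ acts on a normal separated variety $Y$. By Sumihiro's theorem, $Y$ is covered by finitely many invariant affine opens $Y_i$. Take $W=\coprod[Y_i/T]$. For $x\in Y_i(K)$, let $P_{x,i}$ be the polyhedron of real cocharacters $\omega$ such that
\[ \mathrm{val}(a(x))+\langle\chi,\omega\rangle\geq0\quad\text{for every character $\chi$ and every }a\in\cO(Y_i)\text{ of weight }\chi. \]
Since $Y$ is separated, the ring of an intersection of some of the $Y_i$ is generated by their rings. By Farkas' lemma, the corresponding polyhedra meet exactly when all invariant functions on that intersection are integral at $x$. Thus $\Delta_x$ is the nerve of the $P_{x,i}$, and is homotopy equivalent to their union. For torus quotients, Theorem \ref{thm:red} therefore reduces both of Grothendieck's theorems to polyhedral topology.
\end{example}

\begin{example}\label{ex:sigma}
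Let $\Sigma$ be a non-empty simplicial complex with vertices $1,\dots,m$. For $\tau\subset\{1,\dots,m\}$, let $Y_\tau\subset\A^m$ be the open set where $z_i\neq0$ for all $i\notin\tau$. Let $Y$ be the union of the $Y_\tau$ over the facets $\tau$ of $\Sigma$, and let $T$ be the kernel of the product map $\G_m^m\to\G_m$. Consider
\[ f=z_1\cdots z_m:X_\Sigma=[Y/T]\to\A^1. \]
The stack $X_\Sigma$ is smooth with diagonalizable stabilizers. The map $f$ is flat, and is an isomorphism over $\G_m$.

The ring of invariants of $Y_\tau$ is $\C[f]$ if $\tau\neq\emptyset$, and is $\C[f^{\pm1}]$ if $\tau=\emptyset$. Use the cover indexed by the facets. If $f(x)$ is zero or a unit of $V$, then $\Delta_x$ is a simplex. Otherwise, $\Delta_x$ is the nerve of the cover of $\Sigma$ by its facets, which is homotopy equivalent to $\Sigma$. So $f$ is cohomologically proper exactly when $\Sigma$ is rationally acyclic. It is formally proper exactly when, in addition, $\pi_1(\Sigma)$ has no non-trivial finite quotient.

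If $\Sigma$ triangulates the real projective plane, then the finiteness theorem and proper base change hold for $f$, but the existence theorem fails. Now let $\Sigma$ triangulate the standard presentation complex of Higman's group \cite{Hig}. This complex is acyclic, and its fundamental group is infinite with no non-trivial finite quotient. Then $f$ is formally proper, although its spaces of limits are not all contractible.
\end{example}

\end{document}
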